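# Amplitude universality in annihilation-coagulation models: all dimensions, reaction rates and homogeneous initial states

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lattice models interpolating between diffusion-coagulation and diffusion-annihilation are studied for finite or infinite reaction rate, general symmetric hopping, and any translation invariant initial state of finite density. We prove that the initial state can affect the leading decay of the density only for pure annihilation in one dimension. In one dimension the exact asymptotic law is derived for all hopping rules of finite variance, although the interval equation no longer closes. A non-universal amplitude requires the initial particles to be the domain walls of a stationary spin field. Such an amplitude can also depend on the reaction rate.

## I. Introduction

When diffusing particles react by $A+A\to A$ or $A+A\to 0$, their density $c(t)$ decays as $t^{-1/2}$ in one dimension, as $(\log t)/t$ in two, and as $t^{-1}$ above two. The prefactor of this law is called universal if it does not depend on the initial state. Family and Amar [2] found that it need not be: for annihilation on the line, short-ranged initial correlations can change it.

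Balboni, Rey and Droz [1] examined this effect in the $\alpha$-models, where a reacting pair annihilates with probability $\alpha-1$ and coagulates otherwise. They treated instantaneous reactions on the line, and initial states whose cumulants vanish beyond second order. In that class they showed that universality can fail only at $\alpha=2$. They asked what happens for more general states.

Later work on the line has mostly used exact solvability. With instantaneous reactions and nearest-neighbour or Brownian motion, further correlated states have been solved [3], the process is Pfaffian for all deterministic initial conditions [4], and the entrance laws are classified [5,6]. These methods need a closed interval equation, which is lost for a finite rate or longer jumps. There one has approximate closures [7] and, for pure coagulation, Brownian web limits [8].

In higher dimensions, Bramson and Griffeath [9] found the density for instantaneous coagulation from the full lattice. Arratia [10] showed that annihilation from the full lattice halves it. Van den Berg and Kesten [11] treated a non-instantaneous coagulation model in high dimension, with one initial particle per site. Athreya and Swart [12] established duality and thinning relations for the $\alpha$-models at finite rate. Their thinning relation, like the rescaling in [1], needs specially related initial states. Their ergodic theorem allows all homogeneous states, but without branching it says only that the system empties.

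Here we answer the question of [1] on $\mathbb Z^d$, with no assumption on the initial correlations. Let $\rho(t)$ be the density for coagulation from the maximal state. For every reaction rate and every homogeneous initial state we prove

$$
c(t)\sim\frac{\rho(t)}{\alpha}\quad(d\ge2\ \text{ or }\ \alpha<2),\qquad\qquad
c(t)\sim\frac{1-\kappa}{\alpha\sqrt{2\pi Dt}}\quad(d=1).
$$

In the second formula $D<\infty$ is the diffusion constant and $0\le\kappa<1$. The number $\kappa$ vanishes unless $\alpha=2$ and the initial state is *paired*, in a sense defined below.

Section II sets up the models and their dual. Section III proves the first formula, at the level of generating functionals. Section IV shows that the interval equation fails to close only by a term integrable in time, and deduces the second formula. Section V studies $\kappa$.

## II. Dual approach

Particles on $\mathbb Z^d$ jump by $v\neq0$ at rate $a(v)=a(-v)$. The total rate $|a|$ is finite, and the support of $a$ generates $\mathbb Z^d$. Each pair of particles on a common site reacts at rate $\lambda\in(0,\infty]$. A reaction removes both with probability $\alpha-1$, and one of them otherwise, where $\alpha\in[1,2]$. For $\lambda=\infty$ there is at most one particle per site.

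The occupation numbers are $\eta_t(x)$, and $c(t)=E\eta_t(0)$. A *homogeneous state* is a translation invariant law for $\eta_0$ with $c(0)<\infty$ and $P(\eta_0\equiv0)=0$. Constants $K$ depend only on $a$ and $\lambda$.

A finite system can be built from *free paths*. Give each particle $i$ an independent walk $X_i$. Give each pair an independent exponential threshold $\tau_{ij}$ of rate $\lambda$, with $\tau_{ij}=0$ if $\lambda=\infty$. The pair *rings* when $\int_0^t 1\{X_i=X_j\}\,ds$ first exceeds $\tau_{ij}$. It reacts at that time if both particles are still alive, the outcome being decided by independent coins.

For summable $f:\mathbb Z^d\to[0,1]$ put $|f|=\sum_xf(x)$ and
$$H(f,\eta)=\prod_x(1-\alpha f(x))^{\eta(x)},\qquad 0^0=1 .$$
We use three known facts. For $\lambda<\infty$ they are in [12]. For $\lambda=\infty$ they come from the usual graphical representation [13].

**(A) Approximation.** Restrict the initial configuration to any sequence of finite sets exhausting $\mathbb Z^d$. The resulting systems converge to the infinite one, in law and in one-point means. All of them are dominated by the free walks.

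**(B) Duality.** There is a Markov process $u_t:\mathbb Z^d\to[0,1]$, the same for all $\alpha$ and independent of $\eta_0$, such that
$$E\,H(f,\eta_t)=E\,H(u_t,\eta_0).\tag{1}$$
For $\lambda<\infty$ it starts from $f$ and solves
$$du(x)=\sum_va(v)[u(x+v)-u(x)]\,dt+\sqrt{\lambda u(x)(1-u(x))}\,dB_x .$$
For $\lambda=\infty$ it is the voter model started from independent Bernoulli$(f(x))$ variables. In both cases $0$ is absorbing, and $Eu_t(x)=Ef(x+X_t)$ for a free walk $X$ started at $0$.

**(C) Maximal process.** Coagulating systems ($\alpha=1$) are stochastically increasing in their initial state. There is a maximal one, $\zeta_t$, with finite density $\rho(t)$ for $t>0$. It is the limit of systems with $n\to\infty$ particles per site, or it starts from the full lattice if $\lambda=\infty$.

From (1) and (C),
$$q_t:=P(u_t\not\equiv0)=1-E\prod_x(1-f(x))^{\zeta_t(x)}\le|f|\rho(t).\tag{2}$$

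Two estimates will be needed. The first, in the spirit of [9], says that nearby particles force the density to drop. For a cube $\Lambda$ of side $k$ let
$$\nu_k(t)=E[\eta_t(\Lambda);\ \eta_t(\Lambda)\ge2].$$
Let $\pi(k,s)>0$ be the least probability that a pair started in $\Lambda$ rings by time $s$.

**Lemma 1.** *For any translation invariant initial law of finite density,*
$$\pi(k,s)\,\nu_k(t)\le6k^d\,[c(t)-c(t+s)].$$
*In particular $c(t)$ decreases to $0$.*

*Proof.* Take a finite configuration and tile the lattice by copies of $\Lambda$. In a tile with $n\ge2$ particles, form $\lfloor n/2\rfloor\ge n/3$ disjoint pairs. If such a pair rings by time $s$, one of its members has taken part in a reaction by then. Each reaction involves two particles and removes at least one. So the expected loss of particles is at least $\frac16\pi(k,s)\sum_{\rm tiles}n1\{n\ge2\}$.

Apply this to $\eta_t$ restricted to a large cube, and divide by its volume. By (A), the expected number of survivors per unit volume has lower limit at least $c(t+s)$. This gives the inequality.

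It follows that $c$ is non-increasing and $\nu_k(t)\to0$. Since $k^dc(t)\le1+\nu_k(t)$ for every $k$, we get $c(t)\to0$. ∎

The second estimate rests on a weak form of Arratia's negative correlation inequality [10].

**Lemma 2.** *For fixed $s$, $\rho(t+s)/\rho(t)\to1$.*

*Proof.* Label the particles of a finite coagulating system, and always remove the one with the higher label. Particles $1,\dots,i$ then evolve autonomously. Given their history, the others form a coagulating system with additional killing.

Killing can be implemented by marking particles as dead, with the rule that live plus dead gives live. Hence these other particles are dominated by $\zeta_t$, and their conditional mean number at any site is at most $\rho(t)$. Summing over the lower label of a pair gives
$$E[\eta_t(x)(\eta_t(y)-1_{x=y})]\le2\rho(t)^2 .$$
The bound passes to $\zeta_t$ by monotone limits.

Now $-\rho'$ equals $\frac\lambda2E[\zeta_t(0)(\zeta_t(0)-1)]$ for $\lambda<\infty$, and $\sum_va(v)E[\zeta_t(0)\zeta_t(v)]$ for $\lambda=\infty$. So $1/\rho(t+s)\le1/\rho(t)+Ks$. Lemma 1 gives $\rho(t)\to0$, and the claim follows. ∎

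## III. The relation between the $\alpha$-models revisited

The exact rescaling of [1] requires matched initial states. We show that it holds asymptotically without any matching.

**Theorem 1.** *Let $d\ge2$ or $\alpha<2$. For every homogeneous initial state,*
$$\sup_{0<|f|<\infty}\ \frac1{|f|\rho(t)}\Big|E\prod_x(1-\alpha f(x))^{\eta_t(x)}-E\prod_x(1-f(x))^{\zeta_t(x)}\Big|\longrightarrow0 .\tag{3}$$
*In particular $c(t)\sim\rho(t)/\alpha$. In the remaining case $d=1$, $\alpha=2$, one has $\liminf c(t)/\rho(t)>0$.*

The main step is to show that two units of time suffice to make $H$ small on average when $|f|$ is large. Using the last few moves to randomize a parity is an idea found in [10,12,14]. Put $\Psi(f)=E\,H(f,\eta_2)$.

**Lemma 3.** *For every homogeneous state:*

*(i) $\sup_{|f|\ge1}|\Psi(f)|<1$;*

*(ii) if $d\ge2$ or $\alpha<2$, then $\sup_{|f|\ge M}|\Psi(f)|\to0$ as $M\to\infty$.*

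*Proof.* **Weights.** Fix $v$ with $a(v)>0$. For a bond $e=\{x,x+v\}$ put
$$m_e=f(x)+f(x+v),\qquad w_e=\min(m_e,\ 4-\alpha-m_e,\ 1).$$
Let $W_v$ be the sum of $w_e$ over these bonds, and let $A=\{f>\frac12\}$, a finite set.

If $x\notin A$, then $w_e\ge f(x)$. Each line $x+\mathbb Zv$ meeting $A$ contains a bond with exactly one end in $A$, and that bond has $w_e\ge\frac12$. So if $n_v$ such lines meet $A$,
$$W_v\ge\max(|f|-|A|,\ n_v/2).$$
This has three consequences.

- If $|f|\ge1$, then $W_v\ge\frac12$.
- If $d\ge2$, fix linearly independent $v,v'$ in the support of $a$. Then $n_vn_{v'}\ge|A|$, so $\max(W_v,W_{v'})\to\infty$ as $|f|\to\infty$.
- If $\alpha<2$, then $w_e\ge(2-\alpha)m_e/2$ directly, so $W_v\ge(2-\alpha)|f|$.

The bonds in one direction split into two families of disjoint bonds. We can therefore choose a family $\mathcal M$ of disjoint parallel bonds, of total weight $W$, with $W\ge\frac14$ in case (i) and $W\to\infty$ in case (ii).

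**Good bonds.** Attach free paths and thresholds to all initial particles. Call $e$ *good*, and write $\chi_e=1$, if some particle $i$, its *owner*, has these properties:

- no pair containing $i$ rings during $[0,1]$;
- $X_i$ stays in $e$ during $[1,2]$;
- no other free path visits $e$ during $[1,2]$.

Suppose first that the system is finite. Condition on the thresholds, the coins, all paths up to time $1$, the good bonds of $\mathcal M$ with their owners, and the paths of all non-owners. Since the bonds are disjoint, the only constraint left on the owners is that each stays in its bond.

The owners are thus independent two-state chains with jump rate $a(v)$. They survive to time $2$ and affect no other particle. An owner at $x$ at time $1$ ends at the other site $y$ of its bond with probability $b=\frac12(1-e^{-2a(v)})$. Its factor in $H$ therefore has mean $1-\alpha\bar f$, where $\bar f=(1-b)f(x)+bf(y)$.

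We have $\bar f\ge bm_e$ and $1-\bar f\ge b(2-m_e)$, so
$$|1-\alpha\bar f|=1-\min(\alpha\bar f,\ 2-\alpha\bar f)\le1-bw_e .$$
All other factors of $H$ have modulus at most $1$. Consequently
$$|\Psi(f)|\le E\,e^{-bS},\qquad S=\sum_{e\in\mathcal M}w_e\chi_e .\tag{4}$$
A bond that is good for the infinite system is good for every finite subsystem containing its owner. So (4) extends to the infinite system by (1) and Fatou's lemma.

**Good bonds have positive conditional probability.** Let $p_e=P(\chi_e=1\mid\eta_0)$. For each finite set $B$, the expected number of free paths visiting $B$ by time $2$ is at most $c(0)|B|(1+2|a|)$. It is thus finite given $\eta_0$, almost surely.

Choose a particle $i$ nearest to $e$ in the graph of allowed jumps, and a shortest path $\gamma$ from it to $e$. Put $B=\gamma\cup e$. Require the following up to time $2$.

- Particle $i$ follows $\gamma$ before time $1$ and then rests.
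- No particle starting outside $B$ enters $B$.
- Every other particle starting in $e$ leaves it by one jump $\pm v$ before time $1$ and then rests. Every other particle starting in $B\setminus e$ rests.
- If $\lambda<\infty$, then $\tau_{ij}>1$ for the finitely many other particles $j$ starting in $B$.

If $\lambda=\infty$, another particle can start in $B$ only when both sites of $e$ are occupied, and it then jumps away from $i$. These requirements make $e$ good. They are independent, and the product of their probabilities is positive by the finiteness just noted. Hence $p_e>0$ almost surely.

For (i), lower the weights so that $W=\frac14$. Convexity then gives $Ee^{-bS}\le1-(1-e^{-b/4})P(\chi_e=1)<1$.

**Averaging.** Define $\chi^{(n)}_e$ using only the particles that start within distance $n$ of $e$. Only finitely many paths visit $e$ by time $2$, so $\chi_e^{(n)}\to\chi_e$ almost surely. Given $\eta_0$, these truncated variables are independent for distant bonds. By translation invariance,
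$$E[(\chi_e-p_e)(\chi_{e'}-p_{e'})]\to0\quad\text{as }\operatorname{dist}(e,e')\to\infty .$$
Since $w_e\le1$, it follows as in [15] that
$$E\Big(S-\sum_{e\in\mathcal M}w_ep_e\Big)^2=o(W^2),$$
uniformly in the weights. Markov's inequality gives, for any $\delta>0$,
$$P\Big(\sum_{e\in\mathcal M}w_ep_e<\delta W/2\Big)\le2P(p_e<\delta).$$
The right side tends to $0$ with $\delta$. Thus $S\to\infty$ in probability as $W\to\infty$, uniformly in the weights, and (4) proves (ii). ∎

*Proof of Theorem 1.* By maximality, $\zeta_{t+s}$ is stochastically dominated by $\zeta_t$. So (2) and Lemma 2 give
$$0\le q_t-q_{t+s}\le|f|[\rho(t)-\rho(t+s)]=o(|f|\rho(t)),$$
uniformly in $f$.

Given $M$, choose $s$ with $M\rho(s)\le\frac12$. By (2), a dual of mass at most $M$ dies within time $s$ with probability at least $\frac12$. Hence
$$P(0<|u_t|\le M)\le2(q_t-q_{t+s})=o(|f|\rho(t)).$$
Duality from time $2$ onwards reads
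$$E\,H(f,\eta_{t+2})=1-q_t+E[\Psi(u_t);\ u_t\not\equiv0].$$
The upper limit of the supremum in (3) is therefore at most $\sup_{|g|\ge M}|\Psi(g)|$, for every $M$. Lemma 3(ii) now gives (3).

Taking $f=\delta1_{\{0\}}$ and $\delta\to0$ shows that the supremum in (3) is at least $|\alpha c(t)/\rho(t)-1|$. This gives the density statement. With $M=1$ and Lemma 3(i), it also gives the last assertion. ∎

Now take $f(x)=\varphi(\rho(t)^{1/d}x)/\alpha$, with $\varphi$ continuous, compactly supported and valued in $[0,1]$. Then $|f|\rho(t)$ is bounded. So (3) shows that whenever the rescaled $\zeta_t$ converges, the rescaled $\eta_t$ converges to the $1/\alpha$-thinning of the same limit.

For example, take $\lambda=\infty$ and the rate-one simple random walk in $d\ge2$. It is known that $\rho(t)\sim(\log t)/(\pi t)$ for $d=2$ and $\rho(t)\sim1/(\gamma_dt)$ for $d\ge3$, where $\gamma_d$ is the escape probability [9]. The rescaled $\zeta_t$ has a Poisson limit [10]. Both results now hold, with intensity divided by $\alpha$, for every $\alpha$-model and every homogeneous state.

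## IV. The one-dimensional interval equation

From now on $d=1$ and $D=\sum_{j\ge1}j^2a(j)<\infty$. Put $z=1-\alpha$. As in [1,16], the basic observable is
$$C_t(r)=E\,z^{\eta_t(0,r]} .$$
Its average over large distances is
$$\kappa_T=\lim_{n\to\infty}\frac1n\sum_{r=1}^nC_T(r).\tag{5}$$

This limit exists. For $\alpha<2$ it equals $P(\eta_T\equiv0)$, because a nonzero stationary configuration has infinitely many particles on each half-line. For $\alpha=2$, let $\theta\eta(x)=\eta(x+1)$ and
$$U\varphi(\eta)=(-1)^{\eta(1)}\varphi(\theta\eta).$$
This operator is unitary on $L^2$ of the law of $\eta_T$, and $C_T(r)=\langle1,U^r1\rangle$. By the mean ergodic theorem, $\kappa_T$ is the squared norm of the projection of $1$ onto the $U$-invariant functions.

**Theorem 2.** *For every homogeneous state, $\kappa=\lim_{T\to\infty}\kappa_T$ exists and lies in $[0,1)$, and*
$$\lim_{t\to\infty}\alpha\sqrt{2\pi Dt}\;c(t)=1-\kappa .\tag{6}$$
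*If $\alpha<2$, then $\kappa=0$. In all cases*
$$|\kappa-\kappa_T|\le KR_T,\qquad R_T=\sum_{j\ge1}j\,a(j)\int_T^{T+16j^2}c(t)\,dt\longrightarrow0 .\tag{7}$$

For $\kappa=0$, formula (6) gives the classical constants $(2\pi Dt)^{-1/2}$ and $(8\pi Dt)^{-1/2}$ at $\alpha=1$ and $\alpha=2$. The corresponding formula in [1] carries an extra factor $\frac12$.

*Proof.* **Close pairs.** Let $L$ be the time that two free walks, started within distance $k$, spend together up to time $k^2$. The local limit theorem gives $EL\ge k/K$ and $EL^2\le Kk^2$. By the Paley–Zygmund inequality, $\inf_k\pi(k,k^2)>0$. Lemma 1 becomes
$$\nu_k(t)\le Kk[c(t)-c(t+k^2)],\qquad\int_T^\infty\nu_k\,dt\le Kk\int_T^{T+k^2}c\,dt .\tag{8}$$

Combining the first bound with $kc\le1+\nu_k$ gives
$$c(t+k^2)\le(1-1/K)\,c(t)+1/(Kk).$$
Iterating, $c(t+mk^2)\le c(t)/4+1/k$ for a fixed integer $m$. Using this successively with $k=2,4,8,\dots$ yields
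$$c(t)\le K_0t^{-1/2},\tag{9}$$
where $K_0$ depends only on $a$, $\lambda$ and an upper bound for $c(0)$. The $j$-th term of $R_T$ is then at most $8K_0j^2a(j)$. So $R_T\to0$ by dominated convergence.

**The equation.** For $x\le y$ put $g_{x,y}=1-z^{\eta(x,y]}$ and $g_{y,x}=-g_{x,y}$. Let $F_t(r)=Eg_{0,r}(\eta_t)$. This function is odd in $r$ and bounded by $2$. For $r\ge1$,
$$0\le F_t(r)\le\alpha rc(t),\qquad|F_t(r)-\alpha rc(t)|\le\alpha\nu_r(t).\tag{10}$$

Since $(\alpha-1)+(2-\alpha)z=z^2$, a reaction does not change the mean of $g_{0,r}$. The generator therefore acts on $g_{0,r}$ as $\sum_{j\ge1}a(j)\mathcal L_j$, where $\mathcal L_j$ moves each particle freely by $\pm j$ at unit rate. We compare $\mathcal L_jg_{0,r}$ with the effect of moving the endpoints instead:
$$(g_{j,r}+g_{-j,r}-2g_{0,r})+(g_{0,r+j}+g_{0,r-j}-2g_{0,r}).\tag{11}$$

Suppose $r\ge2j$. Only particles in the disjoint windows $(-j,j]$ and $(r-j,r+j]$ contribute to $\mathcal L_jg_{0,r}$. If a window holds at most one particle, its contribution equals the corresponding bracket of (11). Indeed, moving that particle across the endpoint changes the count exactly as moving the endpoint across the particle does. If the window holds $n\ge2$ particles, the discrepancy is at most $4n$.

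Suppose $1\le r<2j$, and use the single window $(-j,3j]$. If it is empty, both expressions vanish. If it holds one particle, at $p$, then $g_{x,y}=\alpha(1_{p\le y}-1_{p\le x})$ for all endpoints in (11), and the two expressions again agree. If it holds $n\ge2$ particles, they differ by at most $12n$.

Write $\Delta_jF(r)=F(r+j)+F(r-j)-2F(r)$. Dynkin's formula extends to the infinite system by (A), and gives
$$\partial_tF_t=2\sum_{j\ge1}a(j)\Delta_jF_t+e_t,\qquad|e_t(r)|\le K\sum_{j\ge1}a(j)\nu_{4j}(t).$$
By (8), the error is integrable in time:
$$\int_T^\infty\sup_r|e_t(r)|\,dt\le KR_T .\tag{12}$$

**Laplace transform.** Fix $T$. Let $0<\beta<1$ and $s=2D\beta^2$, and put
$$\Phi(r)=s\int_0^\infty e^{-st}F_{T+t}(r)\,dt,\qquad Y=\alpha\sqrt{2Ds}\int_0^\infty e^{-st}c(T+t)\,dt .$$
By (9), $Y$ stays bounded as $\beta\to0$. By (8) and (10), $0\le\Phi(r)\le r\beta Y$ for $r\ge1$, and $\Phi(r)=r\beta Y+O(\beta^2)$ for fixed $r$. The equation becomes
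$$F_T+\hat e=\Phi-\frac1{D\beta^2}\sum_ja(j)\Delta_j\Phi,\qquad|\hat e|\le KR_T .$$

Test it against $\psi(r)=\operatorname{sgn}(r)e^{-\beta|r|}$, writing $(\psi,\Phi)=\sum_{r\ge1}\psi(r)\Phi(r)$. Since $\Delta_j$ is symmetric on odd functions,
$$\beta(\psi,F_T+\hat e)=\frac1D\sum_ja(j)I_j,\qquad I_j=j^2\beta(\psi,\Phi)-\beta^{-1}(\Delta_j\psi,\Phi).\tag{13}$$

For $r>j$,
$$\Delta_j\psi(r)=(2\cosh\beta j-2)\psi(r)=e^{-\beta(r-j)}(1-e^{-\beta j})^2,$$
while $|\Delta_j\psi(r)|\le4$ for $r\le j$. Hence $|I_j|\le(4+4Y)j^2$.

Now let $\beta\to0$ with $j$ fixed. The terms with $r>j$ cancel $j^2\beta(\psi,\Phi)$ up to $o(1)$. Also $\Delta_j\psi(r)\to-2$ for $1\le r<j$, and $\Delta_j\psi(j)\to-1$. Therefore
$$I_j=\Big(2\sum_{r=1}^{j-1}r+j\Big)Y+o(1)=j^2Y+o(1).$$
By dominated convergence, the right side of (13) is $Y+o(1)$.

On the left side, $\beta(\psi,F_T)\to1-\kappa_T$ by (5), and $|\beta(\psi,\hat e)|\le KR_T$. Replacing $c(T+t)$ by $c(t)$ changes $Y$ by $o(1)$. So every limit point of
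$$\alpha\sqrt{2Ds}\int_0^\infty e^{-st}c(t)\,dt\qquad(s\to0)$$
lies within $KR_T$ of $1-\kappa_T$. This holds for every $T$, and $R_T\to0$. Thus the expression has a limit $1-\kappa$, and (7) holds. Since $c$ is monotone, Karamata's Tauberian theorem and the monotone density theorem [17, §1.7] give (6).

**The range of $\kappa$.** If $\alpha<2$, Lemma 3(ii) gives $C_2(r)=\Psi(1_{(0,r]})\to0$. So $\kappa_2=P(\eta_2\equiv0)=0$, and $\eta_2$ is again homogeneous. By induction $\kappa_{2n}=0$ for all $n$, and hence $\kappa=0$.

Taking $\alpha=1$ in this result and in Theorem 1 gives $\rho(t)\sim(2\pi Dt)^{-1/2}$. For $\alpha=2$, the last assertion of Theorem 1 then gives $\kappa<1$. Finally $\kappa\ge0$, because every $\kappa_T\ge0$. ∎

## V. Non-universal amplitudes

Let $d=1$ and $\alpha=2$. Call a homogeneous state *paired* if there is a measurable function $\sigma(\eta)\in\{-1,0,1\}$, not almost surely zero, with
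$$\sigma(\theta\eta_0)=(-1)^{\eta_0(1)}\sigma(\eta_0)\quad\text{a.s.}$$
Where it is nonzero, $\sigma(\theta^x\eta_0)$ is a stationary spin field on the bonds $(x,x+1)$. Its domain walls are the sites with odd occupation.

Let $\Pi$ be the projection onto the $U$-invariant functions in $L^2$ of the initial law. Taking the sign of an invariant function shows that the state is paired exactly when $\Pi\neq0$.

**Theorem 3.**

*(a) If the initial state is not paired, then $\kappa=0$.*

*(b) For every $a$ and $\lambda$, there are paired states with $\kappa$ arbitrarily close to $1$.*

*(c) Let $a(\pm1)=D$ be the only jump rates and let $\lambda<\infty$. For each point $x$ of a Poisson field of intensity $\varepsilon$ on $\mathbb Z$, place two particles at $x$ and $x+\ell$, where $\ell\ge0$. Then, as $\varepsilon\to0$,*
$$1-\kappa=4\varepsilon\Big(\ell+\frac{4D}\lambda\Big)+o(\varepsilon).\tag{14}$$

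*Proof.* (a) Fix $T$, let $I=(0,r]$, and start the dual from $1_I$. By (B),
$$E|u_T(x)-1_I(x)|=P\big(1_I(x+X_T)\ne1_I(x)\big).\tag{15}$$
Let $N=(-n,n]\cup(r-n,r+n]$. Since $E|X_T|<\infty$, the sum of (15) over $x\notin N$ is at most some $\delta_n\to0$, uniformly in $r$.

By (1),
$$J(\eta):=E_\eta(-1)^{\eta_T(I)-\eta(I)}=E\prod_x\big(1-2|u_T(x)-1_I(x)|\big)^{\eta(x)} .$$
Deleting the initial particles outside $N$ therefore changes $J(\eta_0)$ by at most $2c(0)\delta_n$ in $L^1$.

Two finite groups of particles remain. As $r\to\infty$, with probability tending to $1$ their free paths stay within $r/3$ of $0$ and of $r$ respectively, up to time $T$. The groups then evolve independently, and each conserves its total parity.

Let $\varphi_n(\eta)$ be the mean of $(-1)^{\eta'_T(0,\infty)-\eta'_0(0,\infty)}$ for the system $\eta'$ started from $\eta1_{(-n,n]}$. We have shown that $J(\eta_0)$ differs from $\varphi_n(\eta_0)\varphi_n(\theta^r\eta_0)$ by at most $2c(0)\delta_n+o(1)$ in $L^1$. Since $C_T(r)=E[(-1)^{\eta_0(I)}J(\eta_0)]$,
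$$\limsup_{r\to\infty}\big|C_T(r)-\langle\varphi_n,U^r\varphi_n\rangle\big|\le2c(0)\delta_n .$$
Averaging over $r$ gives $\kappa_T=\lim_n\|\Pi\varphi_n\|^2$. If $\Pi=0$, every $\kappa_T$ vanishes, and so does $\kappa$.

(b) Occupy the sites $nL$ and $nL+1$, $n\in\mathbb Z$, where $L\ge3$, and apply a uniform random shift. This state is paired, with $c(0)=2/L$ and $\kappa_0=(1-2/L)^2$. By (9),
$$R_0\le\sum_ja(j)\min(32j^3/L,\ 8K_0j^2)\longrightarrow0\qquad(L\to\infty).$$
So (7) gives $\kappa\to1$.

(c) For this state $E\,H(u,\eta_0)=e^{-\varepsilon Q(u)}$, where
$$Q(u)=\sum_x\big[1-(1-2u(x))(1-2u(x+\ell))\big]\ge0 .$$
Consider one isolated pair with initial separation $\ell$. Let $Z_T$ be its separation at time $T$, and let $G_T$ be the event that it has not reacted. Applying (1) to this pair, with $u_0=1_{(0,r]}$, gives
$$EQ(u_T)=4E[\,|Z_T|\wedge r;\ G_T]\ \xrightarrow[r\to\infty]{}\ 4h_T,\qquad h_T=E[\,|Z_T|;\ G_T].$$

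We have $Q(u_T)\le4\ell+4\sum_x|u_T(x)-1_I(x)|$. By Minkowski's inequality, the $L^2$ norm of this sum is at most the sum of the square roots of (15). That is bounded in $r$ for nearest-neighbour jumps. Expanding the exponential, for fixed $T$,
$$1-\kappa_T=4\varepsilon h_T+O(\varepsilon^2).$$

The same duality with $u_0=\delta1_{\{0\}}$ gives $EQ(u_T)\le4\delta P(G_T)$. Letting $\delta\to0$ yields $c(T)\le2\varepsilon P(G_T)$. So by (7),
$$|\kappa-\kappa_T|\le K\varepsilon P(G_T).$$

The process $|Z|$ has drift $4D$ at $0$ and no drift elsewhere. The pair is killed at rate $\lambda$ while $Z=0$, so its mean time at $0$ up to $T$ is $(1-P(G_T))/\lambda$. Hence
$$h_T=\ell+\frac{4D}{\lambda}\,(1-P(G_T)).$$
By recurrence $P(G_T)\to0$. Letting $\varepsilon\to0$ and then $T\to\infty$ proves (14). ∎

Product states with a positive probability of odd occupation are never paired. For them $m=E(-1)^{\eta_0(0)}\in[-1,1)$. If $\varphi$ is bounded and local, then $\langle\varphi,U^r\varphi\rangle$ is a constant times $m^{r-r_0}$ for all $r$ beyond some $r_0$. Its average over $r$ vanishes, so $\Pi=0$. The Poisson state and the full lattice therefore have the universal amplitude, for every reaction rate and every hopping rule of finite variance.

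Being paired is necessary for $\kappa>0$, but not sufficient. In the solvable case of nearest-neighbour jumps and $\lambda=\infty$, the term $e_t$ vanishes and $\kappa=\kappa_0$. For an ergodic paired state this is the squared magnetization, as in [2], and it may be zero. Formula (14) shows that $\kappa=\kappa_0$ fails at finite rate. In the dilute limit, a finite rate has the effect of lengthening every pair by $4D/\lambda$.

## VI. Conclusions

For the lattice $\alpha$-models, initial correlations leave the leading density unchanged whenever $d\ge2$ or coagulation is possible. This holds at every reaction rate and needs no mixing assumption. In one dimension with finite variance, the $t^{-1/2}$ law holds with a positive amplitude for every homogeneous state. Only paired states under pure annihilation can give a non-universal value, and for every hopping rule and rate some of them do.

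It was argued in [1] that instantaneous reactions describe the long-time regime at any rate. Theorems 2 and 3 prove this for the one-dimensional amplitude when $\alpha<2$ or the state is unpaired. They also show that it can fail otherwise.

Three questions are not settled here. We have not evaluated $\rho(t)$ for finite $\lambda$ in $d\ge2$. For one-dimensional annihilation with jumps of infinite variance, we obtain only the lower bound of Theorem 1. Reactions at a distance, as in the continuum formulation of [1], are not covered by the duality (1).

## References

1. D. Balboni, P.-A. Rey and M. Droz, *On the universality of a class of annihilation-coagulation models*, arXiv:cond-mat/9506002.
2. F. Family and J. G. Amar, J. Stat. Phys. **65**, 1235 (1991).
3. M. Mobilia and P.-A. Bares, *Exact solution of a class of one-dimensional nonequilibrium stochastic models*, arXiv:cond-mat/0101190.
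4. B. Garrod, M. Poplavskyi, R. Tribe and O. Zaboronski, Ann. Henri Poincaré **19**, 3635 (2018).
5. M. Hammer, M. Ortgiese and F. Völlering, Stochastic Process. Appl. **134**, 240 (2021).
6. R. Tribe and O. Zaboronski, *Entrance laws for coalescing and annihilating Brownian motions*, arXiv:2602.16509.
7. D. Zhong and D. ben-Avraham, *Diffusion-limited coalescence with finite reaction rates in one dimension*, arXiv:cond-mat/9407047.
8. R. Sun, *Convergence of coalescing nonsimple random walks to the Brownian web*, arXiv:math/0501141; A. Greven, R. Sun and A. Winter, *Continuum space limit of the genealogies of interacting Fleming–Viot processes on $\mathbb Z$*, Electron. J. Probab. **21** (2016).
9. M. Bramson and D. Griffeath, Z. Wahrsch. Verw. Gebiete **53**, 183 (1980).
10. R. Arratia, Ann. Probab. **9**, 909 (1981).
11. J. van den Berg and H. Kesten, Ann. Probab. **28**, 303 (2000).
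12. S. R. Athreya and J. M. Swart, *Systems of branching, annihilating, and coalescing particles*, Electron. J. Probab. **17** (2012), arXiv:1203.6477.
13. T. M. Liggett, *Interacting Particle Systems* (Springer, 1985); A. Sudbury and P. Lloyd, Ann. Probab. **23**, 1816 (1995).
14. M. Bramson, W. Ding and R. Durrett, Stochastic Process. Appl. **37**, 1 (1991).
15. J. R. Blum and D. L. Hanson, Bull. Amer. Math. Soc. **66**, 308 (1960).
16. C. R. Doering and D. ben-Avraham, Phys. Rev. A **38**, 3035 (1988).
17. N. H. Bingham, C. M. Goldie and J. L. Teugels, *Regular Variation* (Cambridge University Press, 1987).
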